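\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,indentfirst}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{An elementary proof of the robustness of multi-singular hyperbolicity and of the equivalence of its definitions}
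\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crovisier, da Luz, Yang and Zhang defined singular domination and multi-singular hyperbolicity in terms of the linear Poincar\'e flow. They proved that both properties are $C^1$-robust and that the second agrees, under a mild condition, with the earlier notion of Bonatti and da Luz.

We give a shorter proof of these results under the same hypotheses. It rests on one differential inequality near a singularity and on a compactness argument, and it involves no invariant measures, periodic orbits or closing lemma.
\end{abstract}

\section{Introduction}

When regular orbits accumulate on a zero of a vector field, as in the Lorenz attractor, uniform hyperbolicity has to be replaced by a weaker structure. Singular hyperbolicity~\cite{MPP} plays this role in dimension three. To allow singularities of different indices, as in~\cite{dL}, Bonatti and da Luz~\cite{BdL} introduced \emph{multi-singular hyperbolicity}, which is expressed through a blow-up of the singularities and a renormalization of the linear Poincar\'e flow. Crovisier, da Luz, Yang and Zhang~\cite{CLYZ} then found a definition that needs neither construction. They proved that it is robust and compared it with the original one. The purpose of this note is to simplify their proofs.
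\medskip

Let $M$ be a closed Riemannian manifold of dimension $d$ and $\cX^1(M)$ its space of $C^1$ vector fields. A field $X$ has a flow $(\varphi_t)$ and a set of zeros $\Sing(X)$. At a regular point $x$ we give $\cN(x)=T_xM/\RR X(x)$ the quotient norm. The maps induced on $\cN$ by $D\varphi_t$ form the \emph{linear Poincar\'e flow} $(\Psi_t)$.

For a linear flow $(A_t)$ over $(\varphi_t)$, an invariant splitting $\cE\oplus\cF$ is \emph{dominated of index $i$} if $\dim\cE=i$ everywhere and, for some $\eta,T>0$,
$$\|A_t|_{\cE(x)}\|\cdot\|A_{-t}|_{\cF(\varphi_t(x))}\|<e^{-\eta t}\qquad\text{for all $x$ and all $t>T$.}$$
If the first (resp.\ second) factor alone satisfies such a bound, $\cE$ is \emph{uniformly contracted} (resp.\ $\cF$ is \emph{uniformly expanded}). Zero bundles are allowed.

The \emph{exponents} $\lambda_1\le\dots\le\lambda_d$ of a singularity $\sigma$ are the real parts of the eigenvalues of $DX(\sigma)$, counted with multiplicity. We put $\lambda_0=-\infty$ and $\lambda_{d+1}=+\infty$. We state the definitions of~\cite{CLYZ} in terms of these numbers.

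\paragraph{a-- Singular domination.}
Fix $i\in\{0,\dots,d-1\}$, an invariant compact set $\Lambda$ and a singularity $\sigma\in\Lambda$.
\begin{itemize}
\item If $\lambda_i<\min(0,\lambda_{i+1})$, there are a dominated splitting $T_\sigma M=E^{ss}\oplus E^{cu}$ with $\dim E^{ss}=i$ and a strong stable manifold $W^{ss}(\sigma)$ tangent to $E^{ss}$. We call $\sigma$ \emph{$s$-escaping} if in addition $W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$.
\item If $\lambda_{i+2}>\max(0,\lambda_{i+1})$, there are a dominated splitting $T_\sigma M=E^{cs}\oplus E^{uu}$ with $\dim E^{uu}=d-1-i$ and a strong unstable manifold $W^{uu}(\sigma)$ tangent to $E^{uu}$. We call $\sigma$ \emph{$u$-escaping} if in addition $W^{uu}(\sigma)\cap\Lambda=\{\sigma\}$.
\end{itemize}

\begin{Definition}\label{d.sd}
The set $\Lambda$ has a \emph{singular dominated splitting of index $i$} if $(\Psi_t)$ has a dominated splitting $\cN^s\oplus\cN^u$ of index $i$ over $\Lambda\setminus\Sing(X)$ and every singularity in $\Lambda$ is $s$-escaping or $u$-escaping.
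\end{Definition}

Here the singularities may be non-hyperbolic and non-isolated.

\begin{theoremalph}[{\cite[Theorem A]{CLYZ}}]\label{t.A}
If $\Lambda$ has a singular dominated splitting of index $i$ for $X\in\cX^1(M)$, then $X$ and $\Lambda$ have neighborhoods $\cU$ and $U$ such that the same is true of the maximal invariant set in $U$ of every $Y\in\cU$.
\end{theoremalph}

\paragraph{b-- Multi-singular hyperbolicity.}
A neighborhood of an invariant set is \emph{isolating} if every full orbit it contains lies in that set.

\begin{Definition}\label{d.msh}
An invariant compact set $\Lambda$ is \emph{multi-singular hyperbolic} if, for some $i$:
\begin{enumerate}[(i)]
\item it has a singular dominated splitting $\cN^s\oplus\cN^u$ of index $i$;
\item for some compact isolating neighborhood $V$ of $\Lambda\cap\Sing(X)$ and some $\eta,T>0$, the norms $\|\Psi_t|_{\cN^s(x)}\|$ and $\|\Psi_{-t}|_{\cN^u(\varphi_t(x))}\|$ are less than $e^{-\eta t}$ as soon as $t>T$ and both $x$ and $\varphi_t(x)$ lie in $\Lambda\setminus V$;
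\item every singularity in $\Lambda$ satisfies $0<|\lambda_{i+1}|<\min(-\lambda_i,\lambda_{i+2})$.
\end{enumerate}
\end{Definition}

Condition (iii) is the logarithmic form of the condition on spectral radii in~\cite{CLYZ}. It forces the singularities in $\Lambda$ to be hyperbolic, hence finite in number.

\begin{theoremalph}[{\cite[Theorem B]{CLYZ}}]\label{t.B}
If $\Lambda$ is multi-singular hyperbolic for $X\in\cX^1(M)$, then $X$ and $\Lambda$ have neighborhoods $\cU$ and $U$ such that the same is true of the maximal invariant set in $U$ of every $Y\in\cU$.
\end{theoremalph}

The notion of Bonatti and da Luz is recalled in Definition~\ref{d.bdl}.

\begin{theoremalph}[{\cite[Theorems D and E]{CLYZ}}]\label{t.C}
Let $\Lambda$ be an invariant compact set of $X\in\cX^1(M)$.
\begin{enumerate}
\item Definition~\ref{d.msh} implies Definition~\ref{d.bdl}.
\item The converse holds if, for every singularity $\sigma\in\Lambda$, both $W^s(\sigma)$ and $W^u(\sigma)$ meet $\Lambda\setminus\{\sigma\}$.
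\end{enumerate}
\end{theoremalph}

\paragraph{c-- Comparison with earlier work.}
In~\cite{CLYZ}, Theorem~\ref{t.B} is proved first. One takes a limit of empirical measures along badly contracted orbit segments, splits it into three parts, and estimates the passages near the singularities. Theorem~\ref{t.C}(1) is then deduced from Theorem~\ref{t.B}, from the approximation of ergodic measures by periodic orbits~\cite{SGW}, and from Liao's estimates for star flows~\cite{L}. Later papers such as~\cite{CWYZ,PYY,PYYZ} quote these theorems from~\cite{CLYZ}, and we know of no other proof.

We argue in the opposite order. Uniform contraction over a compact set can be checked one forward orbit at a time. An orbit that keeps leaving $V$ is controlled by (ii), and an orbit that stays in $V$ is controlled by (iii). This gives the uniform hyperbolicity of the renormalized flow directly (Proposition~\ref{p.main}). Theorem~\ref{t.C}(1) follows by restriction and Theorem~\ref{t.B} by continuity. For Theorem~\ref{t.A}, a single estimate (Lemma~\ref{l.escape}) replaces the two separate arguments of~\cite{CLYZ}, one for the flow directions and one for the strong stable manifolds of perturbed fields.

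Several ingredients are borrowed. The extended linear Poincar\'e flow is due to Li, Gan and Wen~\cite{LGW}. Renormalization cocycles, their continuous dependence on the field and their use to obtain robustness are due to~\cite{BdL}; see also~\cite{WW}. The compact set $K$ of Section~\ref{s.sd} and the statement of its semi-continuity come from~\cite[Section 3.2]{CLYZ}, and a related decomposition of orbits according to their visits to $V$ appears in~\cite[Section 4.4]{CLYZ}. Our proof of Theorem~\ref{t.C}(2) is a condensed form of the one in~\cite{CLYZ}, and its last step is an idea of~\cite{LGW}.

We assume only the textbook facts of Sections~\ref{s.prelim}.b and~\ref{s.prelim}.c. The other results of~\cite{CLYZ}, such as the comparison with singular hyperbolicity, are neither used nor reproved. References to~\cite{CLYZ} follow the numbering of its arXiv version of March 2020.

\section{Preliminaries}\label{s.prelim}

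\paragraph{a-- The extended flow.}
Let $\cG^1$ be the compact space of lines tangent to $M$, and set $\cN(L)=T_xM/L$ for a line $L\subset T_xM$. The tangent flow induces a flow $(\wh\varphi_t)$ on $\cG^1$ and a linear flow on $\cN$ above it. Both depend continuously on $X\in\cX^1(M)$. Identifying a regular point $x$ with $\RR X(x)$, this linear flow extends $(\Psi_t)$, and we keep the same name for it. We write $\PP E$ for the set of lines in a subspace $E$, and
$$R(X,\Lambda)=\{\RR X(x):x\in\Lambda\setminus\Sing(X)\}.$$
For a sequence of sets $K_n$, we denote by $\limsup K_n$ the set of accumulation points of sequences $L_n\in K_n$.

\paragraph{b-- Dominated splittings.}
We use two standard properties of continuous linear flows over compact spaces~\cite[Appendix B.1]{BDV}, stated here for $(\Psi_t)$ over $\cG^1$.
\begin{itemize}
\item[(D1)] A dominated splitting over an invariant set is continuous, has angle bounded from below, and extends to the closure. Along each orbit it is determined by its index. Hence dominated splittings of the same index over finitely many invariant sets fit together into one over the union.
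\item[(D2)] Let $K$ be an invariant compact set with a dominated splitting of index $i$. Let $Y_n\to X$ and let $K_n$ be $\wh\varphi^{Y_n}$-invariant sets with $\limsup K_n\subset K$. For large $n$, the flow $(\Psi^{Y_n}_t)$ has a dominated splitting of index $i$ over $K_n$, with constants depending only on $X$ and $K$. If $L_n\in K_n$ tends to $L$, the bundles at $L_n$ tend to the bundles at $L$.
\end{itemize}

\paragraph{c-- Strong stable manifolds.}
Suppose that a singularity $\sigma$ satisfies $\lambda_i<-c<\min(0,\lambda_{i+1})$. Then
\begin{equation}\label{e.wss}
W^{ss}(\sigma)=\{z\in M:\operatorname{dist}(\varphi_t(z),\sigma)=O(e^{-ct})\text{ as }t\to+\infty\}.
\end{equation}
Every forward orbit in this set ends up in an invariant local $C^1$ disc through $\sigma$ tangent to $E^{ss}$; see~\cite[Section 5]{HPS}. In particular, along a regular orbit in $W^{ss}(\sigma)$ the line $\RR X$ approaches $\PP E^{ss}$ as $t\to+\infty$.

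\paragraph{d-- Uniformity.}
The following argument is classical; compare the uniformity lemma of~\cite{F}.

\begin{Lemma}\label{l.unif}
Let $(f_t)$ be a continuous flow on a compact space $K$. Let $a_t(p)\ge0$ be continuous in $(t,p)\in[0,\infty)\times K$ and satisfy $a_{t+s}(p)\le a_t(p)\,a_s(f_t(p))$. If every $p$ has a time $t>0$ with $a_t(p)<1$, then $a_t\le Ce^{-\eta t}$ on $K$ for some $C,\eta>0$ and all $t\geq 0$.
\end{Lemma}

\begin{proof}
By compactness there are $\theta\in(0,1)$ and finitely many positive times, the largest being $\tau$, such that at each $p$ one of them gives $a_t(p)\le\theta$. An orbit segment of length $t$ can be cut into at least $t/\tau-1$ pieces of this kind and a remainder shorter than $\tau$. So $a_t\le\theta^{t/\tau-1}\sup_{s\le\tau}\sup_K a_s$.
\end{proof}

\paragraph{e-- Two reductions.}
Replacing $X$ by $-X$ exchanges the letters $s$ and $u$, the indices $i$ and $d-1-i$, and the exponents $\lambda_j$ and $-\lambda_{d+1-j}$. All the definitions respect this symmetry, so we prove only one of any two symmetric statements.

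An \emph{approximating sequence} for $(X,\Lambda)$ consists of fields $Y_n\to X$ in $\cX^1(M)$ and $Y_n$-invariant compact sets $\Lambda_n$ with $\limsup\Lambda_n\subset\Lambda$. The constant sequence is an example. To prove Theorem~\ref{t.A} or~\ref{t.B}, it suffices to show that along every approximating sequence $\Lambda_n$ has the required property for large $n$. Indeed, if the theorem failed, counterexamples in the closed $1/n$-neighborhoods of $X$ and $\Lambda$ would form such a sequence.

\section{Singular domination}\label{s.sd}

In this section we locate the limits of flow directions at an escaping singularity and deduce Theorem~\ref{t.A}.

\subsection{Flow directions near a singularity}

\begin{Lemma}\label{l.escape}
Let $\sigma\in\Lambda$ be $s$-escaping and let $(Y_n,\Lambda_n)$ be an approximating sequence.
\begin{enumerate}
\item If regular points $x_n\in\Lambda_n$ tend to $\sigma$ and $\RR Y_n(x_n)\to L$, then $L\subset E^{cu}(\sigma)$.
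\item If singularities $\sigma_n\in\Lambda_n$ of $Y_n$ tend to $\sigma$, then $\sigma_n$ is $s$-escaping in $\Lambda_n$ for large $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Work in a chart centered at $\sigma$, with a Euclidean norm for which $E^{ss}\perp E^{cu}$. Take $c>0$ as in~\eqref{e.wss}. The matrix $B=DX(\sigma)+c\,\mathrm{Id}$ is hyperbolic, with stable space $E^{ss}$ and unstable space $E^{cu}$. Its Lyapunov quadratic form
$$Q(u+v)=\int_0^\infty|e^{tB}u|^2\,dt-\int_0^\infty|e^{-tB}v|^2\,dt,\qquad u\in E^{ss},\ v\in E^{cu},$$
satisfies $DQ(w)Bw=-|w|^2$. Choose a small closed ball $D$ centered at $\sigma$. For large $n$ and all $y\in D$, the matrix $B'=DY_n(y)+c\,\mathrm{Id}$ is so close to $B$ that $DQ(w)B'w\le-\frac12|w|^2$.

Let $y:[0,\tau]\to D$ be an orbit segment of $Y_n$. The vector $w(t)=e^{ct}\dot y(t)$ solves $\dot w=(DY_n(y)+c\,\mathrm{Id})w$, so $\frac{d}{dt}Q(w)\le-\frac12|w|^2$. Integration gives
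\begin{equation}\label{e.energy}
e^{2c\tau}Q(\dot y(\tau))+\frac12\int_0^\tau e^{2ct}|\dot y(t)|^2\,dt\;\le\;Q(\dot y(0))\;\le\;C,
\end{equation}
where $C$ depends neither on $n$ nor on the segment.

Suppose that $L\not\subset E^{cu}$. Then $Q$ is positive definite on $e^{-t_0B}L=\wh\varphi_{-t_0}(L)$ for some large $t_0$. After replacing $x_n$ by $\varphi^{Y_n}_{-t_0}(x_n)$, we may therefore assume that $Q(Y_n(x_n))>0$ for large $n$.

Apply~\eqref{e.energy} to segments ending at $x_n$. The first term bounds their duration, so there is a longest one, $y_n:[0,\tau_n]\to D$, and it starts at a point $z_n\in\Lambda_n\cap\partial D$. The second term and the Cauchy--Schwarz inequality give
$$|y_n(t)-x_n|\le\int_t^{\tau_n}|\dot y_n(s)|\,ds\le\sqrt{C/c}\;e^{-ct}\qquad\text{for }0\le t\le\tau_n.$$
Since $x_n$ tends to a fixed point of $(\varphi_t)$ inside $D$, we have $\tau_n\to\infty$. An accumulation point $z$ of $(z_n)$ thus belongs to $\Lambda\cap\partial D$ and satisfies $|\varphi_t(z)-\sigma|\le\sqrt{C/c}\,e^{-ct}$ for all $t\ge0$. By~\eqref{e.wss} it lies in $W^{ss}(\sigma)\setminus\{\sigma\}$. This contradiction proves the first item.

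For the second, the inequality $\lambda_i<\min(0,\lambda_{i+1})$ holds at $\sigma_n$ for large $n$, and $E^{ss}(\sigma_n)\to E^{ss}(\sigma)$. Suppose that $W^{ss}(\sigma_n)$ meets $\Lambda_n\setminus\{\sigma_n\}$ for infinitely many $n$. Following these orbits forward, we find regular points $x_n\in\Lambda_n$ with $x_n\to\sigma$ whose directions accumulate on $\PP E^{ss}(\sigma)$. The first item excludes this.
\end{proof}

\subsection{Robustness: proof of Theorem~\ref{t.A}}\label{ss.K}

Let $\Lambda$ have a singular dominated splitting of index $i$. By Lemma~\ref{l.escape}(2) for the constant sequence, the $s$-escaping and the $u$-escaping singularities form an open cover of the compact space $\Lambda\cap\Sing(X)$. Hence
$$\Lambda\cap\Sing(X)=S_-\cup S_+,$$
where $S_-$ is a compact set of $s$-escaping singularities and $S_+$ is a compact set of $u$-escaping ones. If there are finitely many singularities, we choose $S_-$ and $S_+$ disjoint. Define
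$$K_-=\bigcup_{\sigma\in S_-}\PP E^{cu}(\sigma),\qquad K_+=\bigcup_{\sigma\in S_+}\PP E^{cs}(\sigma),\qquad K=R(X,\Lambda)\cup K_-\cup K_+.$$

\begin{Proposition}\label{p.K}
The set $K$ is compact and invariant, and $\limsup R(Y_n,\Lambda_n)\subset K$ for every approximating sequence. The splitting $\cN^s\oplus\cN^u$ extends to a dominated splitting over $K$, with
\begin{equation}\label{e.model}
\begin{aligned}
\cN^s(L)&=(E^{ss}\oplus L)/L,&\cN^u(L)&=E^{cu}/L&&\text{for }L\in K_-,\\
\cN^s(L)&=E^{cs}/L,&\cN^u(L)&=(E^{uu}\oplus L)/L&&\text{for }L\in K_+.
\end{aligned}
\end{equation}
\end{Proposition}

\begin{proof}
A line in $\limsup R(Y_n,\Lambda_n)$ lies over a point of $\Lambda$. If that point is regular, the line is the direction of $X$. Otherwise it belongs to $K_-\cup K_+$ by Lemma~\ref{l.escape}(1). The sets $K_\pm$ are compact, because the spectral subspaces are continuous on $S_\pm$. The constant sequence now shows that $K$ is compact. Invariance is clear.

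Over $K_-$, the splitting~\eqref{e.model} is invariant. Since the angle between $E^{ss}$ and $E^{cu}$ is bounded from below, there is a constant $C$ such that
\begin{equation}\label{e.bounds}
\|\Psi_t|_{\cN^s}\|\le C\,\|D\varphi_t|_{E^{ss}}\|,\qquad\|\Psi_{-t}|_{\cN^u}\|\le\|D\varphi_{-t}|_{E^{cu}}\|.
\end{equation}
The product $\|D\varphi_t|_{E^{ss}}\|\cdot\|D\varphi_{-t}|_{E^{cu}}\|$ tends to $0$ at each point of $S_-$. By Lemma~\ref{l.unif} it does so uniformly and exponentially. So the splitting is dominated of index $i$ over $K_-$, and symmetrically over $K_+$. We conclude by (D1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}]
Let $(Y_n,\Lambda_n)$ be an approximating sequence. By Proposition~\ref{p.K} and (D2), the set $R(Y_n,\Lambda_n)$ has a dominated splitting of index $i$ for large $n$. If infinitely many $\Lambda_n$ contained a singularity that is neither $s$-escaping nor $u$-escaping, these points would accumulate on a singularity of $X$ in $\Lambda$, contradicting Lemma~\ref{l.escape}(2).
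\end{proof}

\begin{Remark}
The constants of domination come from $K$, so they can be chosen independently of $Y$. They cannot always be those of $\Lambda\setminus\Sing(X)$, although the refinement of Theorem~\ref{t.A} stated in~\cite[Section 3.2]{CLYZ} asserts this. Take $d=3$, $i=1$ and $\Lambda=\{\sigma\}$, with $X$ linear near $\sigma$ and eigenvalues $-1,\pm\sqrt{-1}$. Any constants are valid on the empty set $\Lambda\setminus\Sing(X)$, but the periodic orbits near $\sigma$ have normal exponents $-1$ and $0$.
\end{Remark}

\section{Multi-singular hyperbolicity}

We show that Definition~\ref{d.msh} makes the renormalized flow uniformly hyperbolic over $K$, and we deduce Theorem~\ref{t.B}. The notation $f\asymp g$ means that $f/g$ is bounded away from $0$ and $+\infty$, uniformly in the line and in the time.

\subsection{Renormalization cocycles}

Let $\widetilde M_X\subset\cG^1$ be the compact invariant set of all lines $L\subset T_xM$, $x\in M$, that contain $X(x)$. A \emph{cocycle} is a positive continuous function $h^t(L)$ on $\RR\times\widetilde M_X$ satisfying $h^{t+s}(L)=h^t(L)\,h^s(\wh\varphi_t(L))$.

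\begin{Definition}[\cite{BdL}]\label{d.cocycle}
A cocycle $h$ is a \emph{renormalization cocycle} at a hyperbolic singularity $\sigma$ if, for $L\in\widetilde M_X$ over $x$ and $t\in\RR$:
\begin{itemize}
\item for some neighborhood $W$ of $\sigma$, one has $h^t(L)\asymp\|D\varphi_t|_L\|$ when $x,\varphi_t(x)\in W$;
\item for every neighborhood $W$ of $\sigma$, one has $h^t(L)\asymp1$ when $x,\varphi_t(x)\notin W$.
\end{itemize}
\end{Definition}

The existence of such cocycles is proved in~\cite[Theorem 1]{BdL}. It also follows from an explicit formula.

\begin{Lemma}\label{l.cocycle}
Let $\sigma$ be a hyperbolic singularity of $X$. For $Y$ near $X$ there is a renormalization cocycle $h_Y$ at the continuation $\sigma_Y$ of $\sigma$ such that $h_Y^t(L)$ is continuous in $(Y,t,L)$.
\end{Lemma}

\begin{proof}
Let $\chi:M\to[0,1]$ be continuous, equal to $1$ near $\sigma$, and such that its support contains no other zero of $X$. For $Y$ near $X$, the only zero of $Y$ in this support is $\sigma_Y$, and $\chi=1$ near it. At regular points put $\rho_Y(x)=\|Y(x)\|^{\chi(x)}$. For $L\in\widetilde M_Y$ over $x$, define
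$$h^t_Y(L)=\begin{cases}\rho_Y(\varphi^Y_t(x))/\rho_Y(x)&\text{if }Y(x)\ne0,\\ \|D\varphi^Y_t|_L\|&\text{if }x=\sigma_Y,\\ 1&\text{at the other zeros of }Y.\end{cases}$$
The cocycle identity is clear, and so is continuity at regular points. Since $D\varphi^Y_t\,Y=Y\circ\varphi^Y_t$, we have $h_Y^t(L)=\|D\varphi^Y_t|_L\|$ whenever $\chi=1$ at both endpoints of the orbit segment. We have $h_Y^t(L)=1$ whenever $\chi=0$ at both endpoints. This gives continuity at the singularities and the first item of Definition~\ref{d.cocycle}. The second holds because $\rho_Y\asymp1$ outside any neighborhood of $\sigma_Y$.
\end{proof}

From now on, fix any renormalization cocycle $h_\sigma$ at each hyperbolic singularity, and write $h_S=\prod_{\sigma\in S}h_\sigma$ for a finite set $S$ of such singularities. Definition~\ref{d.cocycle} has two immediate consequences.
\begin{itemize}
\item[(H1)] Over a singularity $\sigma$, one has $h_S^t(L)\asymp\|D\varphi_t|_L\|$ if $\sigma\in S$, and $h_S^t(L)\asymp1$ otherwise.
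\item[(H2)] One has $h_S^t\asymp1$ on the orbit segments whose endpoints lie in a given compact set without singularities.
\end{itemize}
We call an invariant splitting $\cN^s\oplus\cN^u$ over a subset of $\widetilde M_X$ \emph{$(S_+,S_-)$-hyperbolic} if $(h^t_{S_+}\Psi_t)$ contracts $\cN^s$ uniformly and $(h^t_{S_-}\Psi_t)$ expands $\cN^u$ uniformly.

\begin{Lemma}\label{l.ii}
Suppose that the singularities in an invariant compact set $\Lambda$ are hyperbolic. Then any $(S_+,S_-)$-hyperbolic splitting over $R(X,\Lambda)$ satisfies item (ii) of Definition~\ref{d.msh}.
\end{Lemma}

\begin{proof}
Small closed balls around these finitely many singularities form an isolating neighborhood $V$. Apply (H2) to the closure of $\Lambda\setminus V$, and absorb the constant by decreasing $\eta$ and increasing $T$.
\end{proof}

\subsection{Hyperbolicity of the renormalized flow}

\begin{Proposition}\label{p.main}
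Let $\Lambda$ be multi-singular hyperbolic, and let $S_\pm$ and $K$ be as in Section~\ref{ss.K}. Then the splitting $\cN^s\oplus\cN^u$ over $K$ is $(S_+,S_-)$-hyperbolic.
\end{Proposition}

\begin{proof}
By symmetry it suffices to consider $\cN^s$, which we may assume non-zero. The function
$$a_t(L)=h^t_{S_+}(L)\,\|\Psi_t|_{\cN^s(L)}\|$$
is continuous and submultiplicative on $K$. By Lemma~\ref{l.unif}, we only need to show that $\liminf_{t\to+\infty}a_t(L)=0$ for each $L\in K$.
\smallskip

\noindent\emph{Case 1: $L\in K_-$.} As $S_-$ and $S_+$ are disjoint, (H1) shows that $h_{S_+}^t(L)$ is bounded. Since $\lambda_i<0$, \eqref{e.bounds} gives $a_t(L)\to0$.
\smallskip

\noindent\emph{Case 2: $L\in K_+$.} Here $\cN^s(L)=E^{cs}/L$ and $h^t_{S_+}(L)\asymp\|D\varphi_t|_L\|$. For a unit vector $w\in E^{cs}/L$, the product $\|D\varphi_t|_L\|\cdot\|\Psi_t w\|$ is the factor by which $D\varphi_t$ multiplies area on the plane of $E^{cs}$ spanned by $L$ and $w$. The largest exponent on $\bigwedge^2E^{cs}$ is $\lambda_i+\lambda_{i+1}$, which is negative by (iii). So $a_t(L)\to0$.
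\smallskip

In the remaining cases $L=\RR X(x)$ for a regular point $x\in\Lambda$. Let $V$ be given by (ii).
\smallskip

\noindent\emph{Case 3: $\varphi_t(x)\in V$ for all large $t$.} By the first two cases and Lemma~\ref{l.unif}, there is $T>0$ such that $a_T<1/2$ on $K_-\cup K_+$, hence on a neighborhood $O$ of this set in $K$. Since $V$ is compact and isolating, $\omega(x)\subset\Sing(X)$. As $K$ is compact, $\wh\varphi_t(L)\in O$ for all $t$ beyond some $t_0$. Thus $a_{t_0+kT}(L)\le2^{-k}a_{t_0}(L)\to0$.
\smallskip

\noindent\emph{Case 4: $\varphi_{t_k}(x)\notin V$ for a sequence $0<t_0<t_1<\cdots$ tending to $+\infty$.} By (ii) and (H2), there is $C>0$ such that $a_{t_k}(L)\le a_{t_0}(L)\cdot Ce^{-\eta(t_k-t_0)}$ for large $k$, and this tends to $0$.
\end{proof}

\subsection{Robustness: proof of Theorem~\ref{t.B}}

Let $(Y_n,\Lambda_n)$ be an approximating sequence. For large $n$, the set $\Lambda_n$ satisfies (i) by the proof of Theorem~\ref{t.A}. It satisfies (iii), because its singularities are close to those of $X$ in $\Lambda$ and the inequalities are strict.

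For (ii), use the cocycles of Lemma~\ref{l.cocycle}, and let $S_\pm^n$ be the continuations of $S_\pm$ for $Y_n$. Proposition~\ref{p.main} gives $T>0$ such that
$$h^T_{S_+}\,\|\Psi_T|_{\cN^s}\|<\tfrac12\quad\text{and}\quad h^{-T}_{S_-}\,\|\Psi_{-T}|_{\cN^u}\|<\tfrac12\qquad\text{on }K.$$
We know that $\limsup R(Y_n,\Lambda_n)\subset K$. The bundles converge by (D2), and the cocycles converge by Lemma~\ref{l.cocycle}. So for large $n$ the same two inequalities hold for $Y_n$ on $R(Y_n,\Lambda_n)$. Iterate them, noting that the cocycles and $\Psi_t^{Y_n}$ are bounded for $|t|\le T$. This shows that the splitting over $R(Y_n,\Lambda_n)$ is $(S^n_+,S^n_-)$-hyperbolic, and Lemma~\ref{l.ii} gives (ii). \qed

\section{Comparison with the definition of Bonatti and da Luz}

\subsection{The extended invariant set}

Let $\sigma\in\Lambda$ be a hyperbolic singularity. For each exponent $\lambda$, let $E_\lambda$ be the sum of the real generalized eigenspaces of $DX(\sigma)$ whose eigenvalues have real part $\lambda$. These spaces form the finest dominated splitting of $T_\sigma M$.

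The \emph{escaping stable space} is the largest space $\bigoplus_{\lambda\le\kappa}E_\lambda$, with $\kappa<0$, whose strong stable manifold meets $\Lambda$ only at $\sigma$. It may be zero. The \emph{escaping unstable space} is defined symmetrically. The sum of the remaining spaces $E_\lambda$ is the \emph{center space} $E^c_{\sigma,\Lambda}$. When all the singularities in $\Lambda$ are hyperbolic, set
$$B(X,\Lambda)=\overline{R(X,\Lambda)}\;\cup\bigcup_{\sigma\in\Lambda\cap\Sing(X)}\PP E^c_{\sigma,\Lambda}.$$

\begin{Definition}[\cite{BdL}, in the form given in {\cite[Section 5.3]{CLYZ}}]\label{d.bdl}
An invariant compact set $\Lambda$ is \emph{multi-singular hyperbolic in the sense of Bonatti and da Luz} if its singularities are hyperbolic and $(\Psi_t)$ has a dominated splitting over $B(X,\Lambda)$ that is $(S_+,S_-)$-hyperbolic for some subsets $S_+,S_-$ of $\Lambda\cap\Sing(X)$.
\end{Definition}

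Both proofs below apply to every choice of the cocycles $h_\sigma$.

\subsection{Proof of Theorem~\ref{t.C}(1)}

Take $S_\pm$ and $K$ as in Section~\ref{ss.K}. For $\sigma\in S_-$, the escaping stable space contains $E^{ss}$, so $E^c_{\sigma,\Lambda}\subset E^{cu}$. Symmetrically, $E^c_{\sigma,\Lambda}\subset E^{cs}$ for $\sigma\in S_+$. Since $K$ is closed, $B(X,\Lambda)\subset K$. Propositions~\ref{p.K} and~\ref{p.main} give the result. \qed

\subsection{Proof of Theorem~\ref{t.C}(2)}

Let $\cN^s\oplus\cN^u$ and $S_\pm$ be given by Definition~\ref{d.bdl}, and let $i=\dim\cN^s$. The splitting is dominated over $R(X,\Lambda)$, and (ii) follows from Lemma~\ref{l.ii}. It remains to show that each singularity $\sigma\in\Lambda$ satisfies (iii) and is $s$-escaping or $u$-escaping. Reversing time if necessary, we assume that $\lambda_{i+1}<0$.

Let $a$ and $b$ be the smallest and the largest exponent in $E^c_{\sigma,\Lambda}$. The hypothesis on $W^s(\sigma)$ and $W^u(\sigma)$ says that $a<0<b$.

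For $\kappa\in\{a,b\}$ and $L\in\PP E_\kappa$, the space $\cN(L)$ is the invariant direct sum of $E_\kappa/L$ and of the images of the other spaces $E_\lambda$. On the summand coming from $E_\lambda$ (including $\lambda=\kappa$), the flow $\Psi_t$ multiplies lengths by $e^{\lambda t+o(|t|)}$ as $t\to\pm\infty$, uniformly in $L$. So the exponents $\mu_1\le\dots\le\mu_{d-1}$ of $(\Psi_t)$ over $\PP E_\kappa$ are the $\lambda_j$ with one copy of $\kappa$ removed. By domination, the vectors outside $\cN^s$ have a larger forward growth rate than those in $\cN^s$, and the symmetric statement holds for $\cN^u$. Hence $\mu_i<\mu_{i+1}$ (with $\mu_0=-\infty$), the bundle $\cN^s$ is the sum of the summands with exponent at most $\mu_i$, and $\cN^u$ is the sum of the others.

\paragraph{a-- Lines in $E_b$.}
As $b>\lambda_{i+1}$, we have $\mu_j=\lambda_j$ for $j\le i+1$. So $\lambda_i<\lambda_{i+1}$, and the smallest exponent in $\cN^u$ is $\lambda_{i+1}<0$. Since $(h^t_{S_-}\Psi_t)$ expands $\cN^u$, the cocycle $h_{S_-}$ is unbounded over $\sigma$. By (H1), $\sigma\in S_-$.

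\paragraph{b-- Lines in $E_a$.}
By (H1), we have $h^t_{S_-}=e^{at+o(|t|)}$ on $\PP E_a$. The expansion of $\cN^u$ then gives
$$0<a+\mu_{i+1}\le a+\lambda_{i+2}.$$
Thus $\lambda_{i+2}>0$, and $\lambda_{i+1}$ is the largest negative exponent. It follows that $a\le\lambda_{i+1}$ and $\lambda_{i+1}+\lambda_{i+2}>0$. Together with $\lambda_i<\lambda_{i+1}<0$, this is (iii). Moreover $\mu_i\le\lambda_{i+1}<0$, so $(\Psi_t)$ contracts $\cN^s$ uniformly over $\PP E_a$.

\paragraph{c-- A line joining $E_a$ to $E_b$.}
Suppose that $a<\lambda_{i+1}$. Choose non-zero vectors $v_a\in E_a$ and $v_b\in E_b$, and let $L=\RR(v_a+v_b)\in B(X,\Lambda)$. The vectors $v_a$ and $-v_b$ have the same non-zero class $w\in\cN(L)$. Therefore, as $t\to+\infty$,
$$\|\Psi_tw\|\le\|D\varphi_tv_a\|=e^{at+o(t)}\qquad\text{and}\qquad\|\Psi_{-t}w\|\le\|D\varphi_{-t}v_b\|\to0.$$

The forward orbit of $L$ approaches $\PP E_b$. By paragraph~a and the continuity of $\cN^u$, the non-zero vectors of $\cN^u(L)$ grow at an exponential rate at least $\lambda_{i+1}>a$. Since the angle between the bundles is bounded from below, the first estimate forces $w\in\cN^s(L)$.

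The backward orbit of $L$ approaches $\PP E_a$. By paragraph~b and the continuity of $\cN^s$, the non-zero vectors of $\cN^s(L)$ are unbounded in the past. This contradicts the second estimate.
\medskip

Hence $a=\lambda_{i+1}$. The escaping stable space is then $\bigoplus_{\lambda<\lambda_{i+1}}E_\lambda$, which has dimension $i$ because $\lambda_i<\lambda_{i+1}$. So $\sigma$ is $s$-escaping, and $\Lambda$ satisfies Definition~\ref{d.msh}. \qed

\end{document}
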